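\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Sch}{\mathscr S}
\newcommand{\norm}[1]{\lVert #1\rVert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\title{A High-Frequency Approach to Interior Regularity for Elliptic Operators
with Sobolev-Type Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the interior regularity theorem of Holst, Maxwell and
Tsogtgerel for elliptic systems with coefficients in Bessel potential,
Sobolev-Slobodeckij, Triebel-Lizorkin or Besov spaces. One argument covers the
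four scales and the whole range of indices, endpoints included. Rescaling is
replaced by the fact that, at high frequencies, the size of a differential
operator is controlled by the supremum of its leading coefficients. A single
product estimate is needed, and we prove it from the inequalities of H\"older
and Bernstein and standard embeddings.
\end{abstract}

\section{Introduction}

A Riemannian metric with $s>n/p$ derivatives in $L^p$ gives rise to elliptic
operators whose leading coefficients are continuous, but whose lower-order
coefficients may be no better than distributions. Such operators occur in the
study of rough solutions of the Einstein constraint equations. Holst, Maxwell
and Tsogtgerel \cite{HMT} proved an interior regularity theorem for them in each
of the scales $H^{s,p}$, $W^{s,p}$, $F^{s,p}_q$ and $B^{s,p}_q$. The purpose of
this paper is to give a simpler proof of that theorem.

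General methods for operators with rough coefficients are provided by the
paradifferential calculus and the theory of nonsmooth symbols
\cite{Bony,Mar88,Mar96,Taylor}. For the operators considered here, elliptic
estimates were developed in stages:
\begin{itemize}
\item \cite{CBC,CB,Max05} treat metrics with an integer number of derivatives;
\item \cite{Max06} gives a priori estimates for metrics in $H^s$ with real
$s>n/2$;
\item \cite{HNT} considers metrics in $W^{s,p}$, although an error in its main
regularity lemma is reported in \cite{HMT};
\item \cite{HMT} treats all four scales, and deduces the regularity of a
solution instead of assuming it.
\end{itemize}
We know of no other proof that covers the range of \cite{HMT}.

Theorem \ref{thm:main} and Corollary \ref{cor:HW} below recover Theorems 2.21,
3.21, 4.6 and 5.13 of \cite{HMT}, with the same hypotheses and the same
estimates. No result of \cite{HMT} is used. The external input consists of the
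textbook facts in Proposition \ref{prop:facts}, none of which involves a rough
coefficient, and the identity $H^{s,p}=F^{s,p}_2$. The general multiplication
theorems and the rescaling estimates of \cite{HMT} are not needed, and we do not
reprove them.

\subsection{Coefficient regularity structure}

Let $A$ be a space of functions with $s>n/p$ derivatives in $L^p$, and let
$A[t]$ be the corresponding space with $s+t$ derivatives. The operators in
question are
\[
L=\sum_{d_0\le|\alpha|\le d}c^\alpha\partial_\alpha,
\qquad c^\alpha\in A[|\alpha|-d].
\]
They act on $A[d_0]$, on the space $Z=A^*[d]$ obtained by shifting the dual of
$A$, and on the spaces $Y$ of the same scale that lie locally between these two.
The theorem says that if $L$ is elliptic on $\Omega$, if $u\in Z(\Omega)$ and if
$Lu\in Y[-d](\Omega)$, then $u$ lies in $Y$ on relatively compact open subsets of
$\Omega$. We express ``between'' by an order relation that comes from a convex
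cone of indices. All the endpoint conditions of \cite{HMT} are contained in the
definition of this cone.

\subsection{High-frequency estimates}

The proof has four steps.
\begin{enumerate}
\item A product estimate shows that $L$ maps $Y$ to $Y[-d]$
(Proposition \ref{prop:mult}).
\item After the low frequencies of $Lu$ are discarded, only the supremum of the
leading coefficients contributes to the norm of $L$ (Lemma \ref{lem:high}).
\item Hence, on a small ball and at high frequencies, $L$ is a small perturbation
of a constant coefficient operator, and a Neumann series gives regularity
(Proposition \ref{prop:point}).
\item Cutoff functions are handled by induction along the line segment joining
the indices of $Z$ and $Y$ (Theorem \ref{thm:main}).
\end{enumerate}

Freezing coefficients, summing a Neumann series in two spaces at once, and
bootstrapping through commutators are classical devices, and we take this outline
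from \cite{HMT}. The savings lie in how the steps are carried out. In \cite{HMT}
the perturbation is made small in the full norm of its coefficients, which calls
for rescaling estimates in each scale. Step 2 makes these unnecessary. By
density, it has to be checked only for coefficients with compactly supported
Fourier transform, and for those it is H\"older's inequality. The bootstrap in
\cite{HMT} follows a piecewise linear path, tracks the fine parameter separately
for each scale, and requires a further induction on $d_0$. In Step 4 convexity
takes the place of these case distinctions.

The idea of using the supremum norm as the small quantity is not new. The closest
precedent for Step 2 is Maxwell's inequality \cite[Lemma 2.8]{Max06},
\[
\norm{cv}_{H^\sigma}\lesssim\norm{c}_{L^\infty}\norm{v}_{H^\sigma}
+C(c)\norm{v}_{H^{\sigma-\delta}},
\qquad c\in H^s,\quad s>n/2,\quad -s<\sigma\le s,
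\]
which holds for small $\delta>0$ and is derived from commutator estimates. It
omits the endpoint $\sigma=-s$, which corresponds to $Z$. Our version makes no
reference to a rougher space, so it holds at that endpoint too. It is also close
in spirit to the estimates of Maz'ya and Shaposhnikova \cite{MS} for the
essential norm of a multiplier.

\subsection{Multiplication}

Product estimates like Proposition \ref{prop:mult} are well known
\cite{Johnsen,Mar96,RS,HMT}, and we claim no novelty for its statement. So that
no part of the work is left to a citation, we prove it in Appendix
\ref{app:mult}. The proof applies Bony's decomposition \cite{Bony} to the
trilinear form $\int cvw$. Our hypotheses are symmetric in $v$ and $w$, so two of
the three frequency interactions are the same and only two short estimates
remain. Neither depends on the sign of a smoothness index or on the choice
between $F$ and $B$.

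\section{Coefficients in Triebel-Lizorkin and Besov Spaces}

Fix a smooth radial function $\varphi$ on $\R^n$ that equals $1$ for $|\xi|\le1$
and $0$ for $|\xi|\ge2$. For integers $N\ge0$, let $P_{\le N}$ be the Fourier
multiplier with symbol $\varphi(2^{-N}\xi)$, and set
\[
R_N=I-P_{\le N}.
\]
For a tempered distribution $f$ write $f_0=P_{\le0}f$ and
$f_j=P_{\le j}f-P_{\le j-1}f$ for $j\ge1$. The spectrum of $f_j$, that is, the
support of its Fourier transform, lies in $\{|\xi|\le2^{j+1}\}$. For $j\ge1$ it
also lies in $\{|\xi|\ge2^{j-1}\}$. For $\sigma\in\R$ and $1<a,b<\infty$, the
Triebel-Lizorkin and Besov norms are
\[
\norm{f}_{F^{\sigma,a}_b}=\norm{(2^{j\sigma}f_j)_{j\ge0}}_{L^a(\ell^b)},
\qquad
\norm{f}_{B^{\sigma,a}_b}=\norm{(2^{j\sigma}f_j)_{j\ge0}}_{\ell^b(L^a)}.
\]

Throughout, $X$ is one fixed choice of $F$ or $B$, and a \emph{space} is some
$Y=X^{\sigma,a}_b$ on $\R^n$ with $1<a,b<\infty$. Its \emph{index} is
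$\iota(Y)=(\sigma,1/a,1/b)$. With $a^*$ and $b^*$ the conjugate exponents, we write
\[
Y[t]=X^{\sigma+t,a}_b,\qquad Y^*=X^{-\sigma,a^*}_{b^*}.
\]
For an open set $\Omega$, $Y(\Omega)$ is the space of restrictions to $\Omega$,
with the quotient norm. The Schwartz class is denoted by $\Sch$. Functions may be
complex valued, and vector- and matrix-valued functions are treated componentwise.

\begin{defn}\label{def:order}
Let $\mathcal C$ be the set of $(x,y,z)\in\R^3$ such that $x\ge0$, $x\ge ny$, and
\[
z\ge0\quad\text{if $x=0$, or if $X=B$ and $x=ny$.}
\]
We write $Y\succeq Y'$ if $\iota(Y)-\iota(Y')\in\mathcal C$.
\end{defn}

Thus $X^{\sigma,a}_b\succeq X^{\sigma',a'}_{b'}$ means that $\sigma\ge\sigma'$ and
$\sigma-n/a\ge\sigma'-n/a'$, with $b\le b'$ when equality holds in the first
inequality or, for Besov spaces, in either one. The set $\mathcal C$ is closed
under addition and under multiplication by nonnegative scalars, and $(1,0,0)$ is an
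interior point. In particular, $\succeq$ is reflexive and transitive. It is
preserved by the shifts $Y\mapsto Y[t]$. It is reversed by $Y\mapsto Y^*$, because
$\iota(Y^*)=(0,1,1)-\iota(Y)$.

We use the following standard facts. The numbers in brackets refer to Triebel's
book \cite{Triebel}.

\begin{proposition}\label{prop:facts}
Let $Y=X^{\sigma,a}_b$ and $Y'=X^{\sigma',a'}_{b'}$.
\begin{enumerate}
\item\label{f:dual} $Y$ is a Banach space,
$\Sch\hookrightarrow Y\hookrightarrow\Sch'$, and $\Sch$ is dense in $Y$. Hence
the Schwartz functions with compact spectrum are dense as well. The pairing
$\int fg$ identifies $Y^*$ with the dual of $Y$, up to equivalence of norms
\textup{[2.3.3, 2.11.2]}.
\item\label{f:symbol} If $|\partial_\beta h(\xi)|\le C_\beta(1+|\xi|)^{t-|\beta|}$
for all $\beta$, then the Fourier multiplier with symbol $h$ is bounded from $Y$ to
$Y[-t]$, with norm controlled by finitely many $C_\beta$. In particular, the
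operators $R_N$ are uniformly bounded on $Y$ \textup{[2.3.7, 2.3.8]}.
\item\label{f:cutoff} Multiplication by a function in $C_c^\infty(\R^n)$ is bounded
on $Y$ \textup{[2.8.2]}.
\item\label{f:embed} Suppose $Y\succeq Y'$. Then $\norm{f}_{Y'}\lesssim\norm{f}_Y$
for all $f\in Y$ supported in a fixed compact set. If $a\le a'$, no condition on
the support is needed \textup{[2.3.2, 2.7.1, 3.3.1]}.
\item\label{f:bern} \textup{(Bernstein)} If $a\le r\le\infty$, then
$\norm{f_j}_{L^r}\lesssim2^{jn(1/a-1/r)}\norm{f_j}_{L^a}$ \textup{[1.3.2]}.
\end{enumerate}
\end{proposition}

Two elementary inequalities will do most of the work. First, since
$2^{j\sigma}\norm{f_j}_{L^a}\le\norm{f}_{X^{\sigma,a}_b}$, Bernstein's inequality
and a geometric series give
\begin{equation}\label{eq:sum}
\sum_{j\ge0}2^{jt}\norm{f_j}_{L^r}\lesssim\norm{f}_{X^{\sigma,a}_b}
\qquad\text{if }a\le r\le\infty\text{ and }t-\frac nr<\sigma-\frac na.
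\end{equation}
In particular, if $\sigma>n/a$ then $X^{\sigma,a}_b$ embeds in the bounded
continuous functions. Second, if $1/r+1/a_1+1/a_2=1$, with $r=\infty$ allowed, then
\begin{equation}\label{eq:holder}
\sum_{|j-k|\le3}2^{k(\sigma_1+\sigma_2)}\int|g\,f_j\,h_k|
\lesssim\norm{g}_{L^r}\norm{f}_{X^{\sigma_1,a_1}_b}
\norm{h}_{X^{\sigma_2,a_2}_{b^*}}.
\end{equation}
For each of the seven values of $j-k$ this is H\"older's inequality, applied first
to the sum and then to the integral when $X=F$, and in the opposite order when
$X=B$.

\subsection{Mapping properties}

For the rest of this section we fix integers $0\le d_0\le d$ and the spaces
\[
A=X^{s,p}_q\quad\text{with }s>n/p,\qquad\qquad Z=A^*[d]=X^{d-s,p^*}_{q^*}.
\]

\begin{defn}\label{def:class}
An operator $L=\sum_{d_0\le|\alpha|\le d}c^\alpha\partial_\alpha$ with square matrix
coefficients is of class $\mathcal L^d_{d_0}(A;\Omega)$ if
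$c^\alpha\in A[|\alpha|-d](\Omega)$ for each $\alpha$. A space $Y$ is
\textbf{compatible} if
\[
A[d_0]\succeq Y\succeq Z.
\]
\end{defn}

Written out, $Y=X^{\sigma,a}_b$ is compatible when
\begin{equation}\label{eq:range}
d-s\le\sigma\le s+d_0,\qquad
\frac1p-\frac{s+d_0}n\le\frac1a-\frac\sigma n\le\frac1{p^*}-\frac{d-s}n,
\end{equation}
and in addition
\begin{itemize}
\item $b\ge q$ if $\sigma=s+d_0$, or if $X=B$ and
$\frac1a-\frac\sigma n=\frac1p-\frac{s+d_0}n$;
\item $b\le q^*$ if $\sigma=d-s$, or if $X=B$ and
$\frac1a-\frac\sigma n=\frac1{p^*}-\frac{d-s}n$.
\end{itemize}
These are the conditions that define the sets $\mathcal S^d_{d_0}(F^{s,p}_q)$ and
$\mathcal S^d_{d_0}(B^{s,p}_q)$ of \cite{HMT}. If some space is compatible, then so
is $Z$, by transitivity.

The following estimate is proved in Appendix \ref{app:mult}.

\begin{proposition}\label{prop:mult}
Let $m\ge0$, and let $V$ be a space with $A\succeq V$ and $A\succeq V[-m]^*$. Then
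for all $c\in\Sch$ and $v\in V$,
\begin{equation}\label{eq:mult}
\norm{cv}_{V[-m]}\lesssim\norm{c}_{A[-m]}\norm{v}_V.
\end{equation}
\end{proposition}

For general $c\in A[-m]$ we define $cv=\lim_l c^{(l)}v$, where $c^{(l)}\in\Sch$ and
$c^{(l)}\to c$ in $A[-m]$. The limit exists in $V[-m]$, does not depend on the
sequence, and satisfies \eqref{eq:mult}. Since one sequence serves for every $V$,
the distribution $cv$ does not depend on the space $V$ in which $v$ is considered.
Passing to the limit also shows that $cv$ is the usual product when $v\in\Sch$, and
that
\begin{equation}\label{eq:local}
\phi(cv)=(\phi c)v=c(\phi v)\qquad\text{for }\phi\in C_c^\infty(\R^n).
\end{equation}

\begin{corollary}\label{cor:map}
Let $Y$ be compatible and let $d_0\le|\alpha|\le d$. Then $V=Y[-|\alpha|]$ and
$m=d-|\alpha|$ satisfy the hypotheses of Proposition \ref{prop:mult}. Consequently,
if $L$ is of class $\mathcal L^d_{d_0}(A;\R^n)$, the maps
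\[
c^\alpha:Y[-|\alpha|]\to Y[-d]\qquad\text{and}\qquad L:Y\to Y[-d]
\]
are bounded.
\end{corollary}

\begin{proof}
From $A[d_0]\succeq Y$ we get $A\succeq Y[-d_0]\succeq V$. From $Y\succeq Z$ we get
$V[-m]=Y[-d]\succeq A^*$, and hence $A\succeq V[-m]^*$.
\end{proof}

For an operator of class $\mathcal L^d_{d_0}(A;\Omega)$ and $u\in Z(\Omega)$, we
define $Lu$ by extending $u$ and the coefficients to $\R^n$ and restricting the
result to $\Omega$. By \eqref{eq:local} the choice of extensions does not matter.
This gives a bounded map $Z(\Omega)\to Z[-d](\Omega)$ that acts in the usual way on
the dense subspace of restrictions of Schwartz functions. It is therefore the
operator studied in \cite{HMT}.

\subsection{High-frequency estimates}

The next lemma is our substitute for rescaling.

\begin{lemma}\label{lem:high}
Let $V$ and $m$ be as in Proposition \ref{prop:mult}. For $c\in A[-m]$ let
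$\lambda(c)$ be the limit superior, as $N\to\infty$, of the norm of the map
\[
V\to V[-m],\qquad v\mapsto R_N(cv).
\]
If $m>0$, then $\lambda(c)=0$. If $m=0$, then $\lambda(c)\le C\norm{c}_{L^\infty}$
with $C$ independent of $c$.
\end{lemma}

\begin{proof}
By \eqref{eq:mult} and the uniform boundedness of $R_N$, $\lambda$ is a continuous
seminorm on $A[-m]$. When $m=0$, so is $\norm{\cdot}_{L^\infty}$. By density we may
therefore assume that $c\in\Sch$ has spectrum in $\{|\xi|\le2^M\}$ for some $M\ge0$.

Let $N\ge M+2$ and $v,w\in\Sch$, and put $h=R_Nw$. Then $h_k=0$ for $k<N$. For
$k\ge N$ the spectrum of $ch_k$ lies in $\{2^{k-2}\le|\xi|\le2^{k+2}\}$, so
$\int cv_jh_k=0$ unless $|j-k|\le3$. Using \eqref{eq:holder} with $g=1$, we find
\[
\Bigl|\int R_N(cv)\,w\Bigr|=\Bigl|\int cvh\Bigr|
\le2^{-Nm}\norm{c}_{L^\infty}\sum_{|j-k|\le3}2^{km}\int|v_jh_k|
\lesssim2^{-Nm}\norm{c}_{L^\infty}\norm{v}_V\norm{w}_{V[-m]^*},
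\]
with a constant independent of $c$ and $N$. By duality and density, the norm in
question is at most $C2^{-Nm}\norm{c}_{L^\infty}$. Now let $N\to\infty$.
\end{proof}

\subsection{Interior elliptic estimates}

The leading coefficients of $L$ belong to $A$ and so are continuous. We call $L$
\textbf{elliptic} at $x_0$ if the matrix
$\ell(\xi)=\sum_{|\alpha|=d}c^\alpha(x_0)(i\xi)^\alpha$ is invertible for every
$\xi\in\R^n\setminus\{0\}$. We first treat functions supported near such a point.

\begin{proposition}\label{prop:point}
Let $L$ be of class $\mathcal L^d_{d_0}(A;\R^n)$ and elliptic at $x_0$, and let $Y$
be compatible. There is an $r>0$ with the following property. If
$v\in Z\cap Y[-1]$ is supported in the ball $B_r(x_0)$ and $Lv\in Y[-d]$, then
$v\in Y$ and
\[
\norm{v}_Y\lesssim\norm{Lv}_{Y[-d]}+\norm{v}_{Y[-1]}.
\]
\end{proposition}

\begin{proof}
Let $L_0=\sum_{|\alpha|=d}c^\alpha(x_0)\partial_\alpha$, and let $Q$ be the Fourier
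multiplier with symbol $(1-\varphi(2\xi))\ell(\xi)^{-1}$. By Proposition
\ref{prop:facts}(\ref{f:symbol}), $Q$ is bounded from $Y[-d]$ to $Y$ and from $Z[-d]$
to $Z$. Comparing symbols shows that $QR_NL_0=R_N$ for every $N\ge0$.

Given $r>0$, choose $\chi\in C_c^\infty(B_{3r}(x_0))$ with $0\le\chi\le1$ and
$\chi=1$ on $B_{2r}(x_0)$. The operator $E=\chi(L-L_0)$ is of class
$\mathcal L^d_{d_0}(A;\R^n)$, and its leading coefficients are bounded pointwise by
\[
\omega(r)=\max_{|\alpha|=d}\ \sup_{|x-x_0|\le3r}|c^\alpha(x)-c^\alpha(x_0)|.
\]
By Corollary \ref{cor:map}, Lemma \ref{lem:high} applies to each term of $E$. The
lower-order terms contribute nothing in the limit, and we obtain
\[
\limsup_{N\to\infty}\norm{QR_NE}_{Y\to Y}\le C\omega(r)
\]
with $C$ independent of $r$ and $\chi$. The same holds with $Z$ in place of $Y$.
Since $\omega(r)\to0$ as $r\to0$, we can fix first $r$ and then $N$ so that
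$T=QR_NE$ has norm at most $1/2$ on both $Y$ and $Z$.

For $v$ as in the statement, $L_0v=Lv-Ev$ by \eqref{eq:local}. Applying $QR_N$ gives
\[
v+Tv=g,\qquad\text{where }g=P_{\le N}v+QR_NLv.
\]
The equation shows that $g\in Z$, and the formula for $g$ shows that $g\in Y$ with
$\norm{g}_Y\lesssim\norm{v}_{Y[-1]}+\norm{Lv}_{Y[-d]}$. The two actions of $T$ agree
on $Y\cap Z$, so the series $\sum_{l\ge0}(-T)^lg$ converges in both spaces, to the
same distribution. In $Z$ its sum is $(I+T)^{-1}g=v$. Hence $v\in Y$ and
$\norm{v}_Y\le2\norm{g}_Y$.
\end{proof}

We can now prove the regularity theorem.

\begin{theorem}\label{thm:main}
Let $X$ be $F$ or $B$, and let $1<p,q<\infty$ and $s>n/p$. Let $\Omega\subset\R^n$
be bounded and open, let $L$ be of class $\mathcal L^d_{d_0}(X^{s,p}_q;\Omega)$ and
elliptic at each point of $\Omega$, and let $Y=X^{\sigma,a}_b$ be compatible. If
\[
u\in X^{d-s,p^*}_{q^*}(\Omega)\qquad\text{and}\qquad Lu\in X^{\sigma-d,a}_b(\Omega),
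\]
then $u\in X^{\sigma,a}_b(U)$ for every open set $U$ with $\overline U\subset\Omega$,
and
\[
\norm{u}_{X^{\sigma,a}_b(U)}\lesssim\norm{Lu}_{X^{\sigma-d,a}_b(\Omega)}
+\norm{u}_{X^{d-s-1,p^*}_{q^*}(\Omega)}
\]
with a constant independent of $u$.
\end{theorem}

\begin{proof}
Extend $u$ and the coefficients to $\R^n$, and let $\Lambda$ denote the right-hand
side of the desired estimate.

Put $\delta=\iota(Y)-\iota(Z)\in\mathcal C$. Since $(1,0,0)$ is interior to
$\mathcal C$, there is an integer $K\ge1$ with $(1,0,0)-\delta/K\in\mathcal C$. For
$0\le i\le K$ let $Y_i$ be the space with index $\iota(Z)+i\delta/K$, and let
$Y_{-1}=Z[-1]$. Then $Y_0=Z$, $Y_K=Y$, and
\begin{equation}\label{eq:chain}
Y\succeq Y_i\succeq Z,\qquad Y_{i-1}\succeq Y_i[-1]\qquad(0\le i\le K).
\end{equation}
In particular, $Y_0,\dots,Y_K$ are compatible.

Fix $x_0\in\Omega$, and choose a ball $D\subset\Omega$ centered at $x_0$ so small
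that Proposition \ref{prop:point} holds on it for each of $Y_0,\dots,Y_K$. Given
$\phi\in C_c^\infty(D)$, set $\phi^K=\phi$ and choose
$\phi^{K-1},\dots,\phi^{0},\phi^{-1}\in C_c^\infty(D)$ such that $\phi^{i-1}=1$ near
the support of $\phi^i$; the superscripts are labels. Let $u^i=\phi^iu\in Z$. We show
by induction that
\begin{equation}\label{eq:induct}
u^i\in Y_i\quad\text{and}\quad\norm{u^i}_{Y_i}\lesssim\Lambda\qquad(-1\le i\le K).
\end{equation}
For $i=-1$ this follows from the definition of $\Lambda$. Suppose it holds for $i-1$.
By \eqref{eq:chain} and Proposition \ref{prop:facts}(\ref{f:embed}),
\[
\norm{u^{i-1}}_{Y_i[-1]}+\norm{\phi^iLu}_{Y_i[-d]}\lesssim\Lambda.
\]
By \eqref{eq:local} and the choice of cutoff functions,
\[
u^i=\phi^iu^{i-1},\qquad
Lu^i=\phi^iLu+\sum_{d_0\le|\alpha|\le d}c^\alpha\,[\partial_\alpha,\phi^i]u^{i-1}.
\]
The commutator $[\partial_\alpha,\phi^i]$ is a differential operator of order at most
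$|\alpha|-1$ with coefficients in $C_c^\infty$, so it maps $Y_i[-1]$ boundedly to
$Y_i[-|\alpha|]$. By Corollary \ref{cor:map}, $c^\alpha$ maps this space boundedly to
$Y_i[-d]$. Therefore
\[
\norm{u^i}_{Y_i[-1]}+\norm{Lu^i}_{Y_i[-d]}\lesssim\Lambda,
\]
and Proposition \ref{prop:point} yields \eqref{eq:induct} for $i$.

Taking $i=K$ gives $\norm{\phi u}_Y\lesssim\Lambda$. Finally, cover the compact set
$\overline U$ by finitely many such balls $D$, and sum this estimate over a
subordinate family of functions $\phi$ whose sum equals $1$ on $\overline U$.
\end{proof}

\section{Coefficients in Bessel Potential and Sobolev-Slobodeckij Spaces}

The Bessel potential spaces satisfy $H^{s,p}=F^{s,p}_2$ \cite[2.5.6]{Triebel}. As in
\cite{HMT}, the Sobolev-Slobodeckij space $W^{s,p}$ is $F^{s,p}_2$ when $s$ is an
integer and $F^{s,p}_p$ otherwise. Both scales are thus covered by the case $X=F$.

\begin{corollary}\label{cor:HW}
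Let $G$ be $H$ or $W$. Let $1<p,a<\infty$ and $s>n/p$, and suppose that $(\sigma,a)$
satisfies \eqref{eq:range}. If $G=W$ and $s$ is not an integer, suppose also that
$a=p$ when $\sigma=s+d_0$, and that $a=p^*$ when $\sigma=d-s$.

Let $L=\sum_{d_0\le|\alpha|\le d}c^\alpha\partial_\alpha$ be elliptic on a bounded open
set $\Omega$, with $c^\alpha\in G^{s-d+|\alpha|,p}(\Omega)$. If
$u\in G^{d-s,p^*}(\Omega)$ and $Lu\in G^{\sigma-d,a}(\Omega)$, then
$u\in G^{\sigma,a}(U)$ for every open set $U$ with $\overline U\subset\Omega$, and
\[
\norm{u}_{G^{\sigma,a}(U)}\lesssim\norm{Lu}_{G^{\sigma-d,a}(\Omega)}
+\norm{u}_{G^{d-s-1,p^*}(\Omega)}.
\]
\end{corollary}

\begin{proof}
Write $G^{s,p}=F^{s,p}_q$ and $G^{\sigma,a}=F^{\sigma,a}_b$. The scale $G$ is preserved
by integer shifts and by duality, so the spaces in the statement are those of Theorem
\ref{thm:main}. The hypotheses give $b=q$ when $\sigma=s+d_0$, and $b=q^*$ when
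$\sigma=d-s$. Hence $F^{\sigma,a}_b$ is compatible and the theorem applies.
\end{proof}

\appendix
\section{Multiplication in Triebel-Lizorkin and Besov Spaces}\label{app:mult}

\begin{proof}[Proof of Proposition \ref{prop:mult}]
Write $V=X^{\tau,a}_b$ and $W=V[-m]^*=X^{m-\tau,a^*}_{b^*}$. Then $V=W[-m]^*$, so the
hypotheses $A\succeq V$ and $A\succeq W$ are symmetric in $V$ and $W$. By duality and
density it suffices to show that
\begin{equation}\label{eq:tri}
\Bigl|\int cvw\Bigr|\lesssim\norm{c}_{A[-m]}\norm{v}_V\norm{w}_W
\qquad\text{for }c,v,w\in\Sch.
\end{equation}

Expand $\int cvw=\sum_{i,j,k}\int c_iv_jw_k$. The series converges absolutely, since
$\sum_j\norm{f_j}_{L^3}<\infty$ for $f\in\Sch$ by \eqref{eq:sum}. A term vanishes if
one of its indices exceeds both of the others by at least $4$, because the spectrum
of that factor then misses the spectrum of the product of the other two. So in each
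nonzero term the two largest indices differ by at most $3$. Sorting the terms by
which factor has the smallest index gives
\[
\Bigl|\int cvw\Bigr|\le J(c;v,w)+J(v;c,w)+J(w;c,v),
\qquad
J(f;g,h)=\sum_{|j-k|\le3}\ \sum_{i\le k}\int|f_i\,g_j\,h_k|.
\]

\emph{The term $J(c;v,w)$.} Since $m\ge0$ and $s>n/p$, inequality \eqref{eq:sum} gives
\[
\sum_{i\le k}|c_i|\le2^{km}\sum_{i\ge0}2^{-im}\norm{c_i}_{L^\infty}
\lesssim2^{km}\norm{c}_{A[-m]}.
\]
Now \eqref{eq:holder}, with $g=1$, $\sigma_1=\tau$ and $\sigma_2=m-\tau$, bounds
$J(c;v,w)$ by the right-hand side of \eqref{eq:tri}.

\emph{The term $J(v;c,w)$.} Let $\epsilon=s-n/p>0$ and set
\[
\tilde p=\max(p,a),\qquad
\tilde s=\max\Bigl(\tau,\ \frac n{\tilde p}+\frac\epsilon2\Bigr).
\]
We check that $A\succeq X^{\tilde s,\tilde p}_b$. If $\tilde s=n/\tilde p+\epsilon/2$,
both inequalities defining this relation are strict. If $\tilde s=\tau$ and
$\tilde p=a$, the relation is the hypothesis $A\succeq V$. If $\tilde s=\tau$ and
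$\tilde p=p$, it says that $s\ge\tau$, with $q\le b$ in case of equality, and this is
part of the same hypothesis. Since $p\le\tilde p$, Proposition
\ref{prop:facts}(\ref{f:embed}) gives
\[
\norm{c}_{X^{\tilde s-m,\tilde p}_b}\lesssim\norm{c}_{A[-m]}.
\]
Define $r\in(a,\infty]$ by $1/r=1/a-1/\tilde p$, and let
$g=\sum_{i\ge0}2^{i(\tau-\tilde s)}|v_i|$. Because $\tilde s>n/\tilde p$, inequality
\eqref{eq:sum} gives $\norm{g}_{L^r}\lesssim\norm{v}_V$. Because $\tilde s\ge\tau$, we
have $\sum_{i\le k}|v_i|\le2^{k(\tilde s-\tau)}g$. Since $1/r+1/\tilde p+1/a^*=1$, we may
apply \eqref{eq:holder} with $\sigma_1=\tilde s-m$ and $\sigma_2=m-\tau$ to obtain
\[
J(v;c,w)\le\sum_{|j-k|\le3}2^{k(\tilde s-\tau)}\int|g\,c_j\,w_k|
\lesssim\norm{g}_{L^r}\norm{c}_{X^{\tilde s-m,\tilde p}_b}\norm{w}_W
\lesssim\norm{c}_{A[-m]}\norm{v}_V\norm{w}_W.
\]

\emph{The term $J(w;c,v)$.} This is the preceding estimate with $(v,V)$ and $(w,W)$
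interchanged. The three bounds together prove \eqref{eq:tri}.
\end{proof}

\begin{thebibliography}{Max06}

\bibitem[Bo81]{Bony} J.-M. Bony, \emph{Calcul symbolique et propagation des
singularit\'es pour les \'equations aux d\'eriv\'ees partielles non lin\'eaires},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{14} (1981), 209--246.

\bibitem[CB04]{CB} Y. Choquet-Bruhat, \emph{Einstein constraints on compact
$n$-dimensional manifolds}, Classical Quantum Gravity \textbf{21} (2004), S127--S151.

\bibitem[CC81]{CBC} Y. Choquet-Bruhat and D. Christodoulou, \emph{Elliptic systems in
$H_{s,\delta}$ spaces on manifolds which are Euclidean at infinity}, Acta Math.
\textbf{146} (1981), 129--150.

\bibitem[HMT23]{HMT} M. Holst, D. Maxwell and G. Tsogtgerel, \emph{A scaling approach to
elliptic theory for geometrically-natural differential operators with Sobolev-type
coefficients}, arXiv:2306.15842 (2023).

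\bibitem[HNT09]{HNT} M. Holst, G. Nagy and G. Tsogtgerel, \emph{Rough solutions of the
Einstein constraints on closed manifolds without near-CMC conditions}, Comm. Math. Phys.
\textbf{288} (2009), 547--613.

\bibitem[Jo95]{Johnsen} J. Johnsen, \emph{Pointwise multiplication of Besov and
Triebel-Lizorkin spaces}, Math. Nachr. \textbf{175} (1995), 85--133.

\bibitem[Mar88]{Mar88} J. Marschall, \emph{Pseudodifferential operators with coefficients
in Sobolev spaces}, Trans. Amer. Math. Soc. \textbf{307} (1988), 335--361.

\bibitem[Mar96]{Mar96} J. Marschall, \emph{Nonregular pseudo-differential operators},
Z. Anal. Anwend. \textbf{15} (1996), 109--148.

\bibitem[Max05]{Max05} D. Maxwell, \emph{Solutions of the Einstein constraint equations
with apparent horizon boundaries}, Comm. Math. Phys. \textbf{253} (2005), 561--583.

\bibitem[Max06]{Max06} D. Maxwell, \emph{Rough solutions of the Einstein constraint
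equations}, J. Reine Angew. Math. \textbf{590} (2006), 1--29. Numbering follows
arXiv:gr-qc/0405088.

\bibitem[MS85]{MS} V. G. Maz'ya and T. O. Shaposhnikova, \emph{Theory of Multipliers in
Spaces of Differentiable Functions}, Monographs and Studies in Mathematics 23, Pitman,
1985.

\bibitem[RS96]{RS} T. Runst and W. Sickel, \emph{Sobolev Spaces of Fractional Order,
Nemytskij Operators, and Nonlinear Partial Differential Equations}, de Gruyter, 1996.

\bibitem[Ta91]{Taylor} M. E. Taylor, \emph{Pseudodifferential Operators and Nonlinear
PDE}, Progress in Mathematics 100, Birkh\"auser, 1991.

\bibitem[Tr83]{Triebel} H. Triebel, \emph{Theory of Function Spaces}, Monographs in
Mathematics 78, Birkh\"auser, 1983.

\end{thebibliography}

\end{document}
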